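\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Concavity in time of the convex envelope\\ and the sticky particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the sticky particle system on the line has a weak solution with nonincreasing kinetic energy which obeys the entropy inequality. The initial mass distribution may be any probability measure, and the initial velocity any square integrable function. Positions are defined by the classical convex envelope formula and velocities by averaging over clusters. The equation of motion then follows from the fact that a convex function lies below its chords. No approximation, compactness or differentiation of projections is needed. We also recover Hynd's probability measure on the path space.
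\end{abstract}

\section{Introduction}
The sticky particle system (SPS) consists of the equations
\begin{equation}\label{SPS}
\partial_t\rho+\partial_x(\rho v)=0,\qquad \partial_t(\rho v)+\partial_x(\rho v^2)=0
\end{equation}
in $\R\times(0,\infty)$. They express the conservation of mass and momentum for a medium with density $\rho$ and velocity $v$ whose particles feel no force and merge on contact. The model originates in Zel'dovich's work on the large scale distribution of matter \cite{Zeldovich}.

Since merging creates point masses, the initial value problem is posed in the space $\mathcal P(\R)$ of Borel probability measures on $\R$. This space carries the narrow topology, which is induced by the bounded continuous functions $C_b(\R)$.

\begin{defn}
Let $\rho_0\in\mathcal P(\R)$ and $v_0\in L^2(\rho_0)$. A {\it weak solution pair} of the SPS with initial data $\rho_0,v_0$ consists of a narrowly continuous curve $(\rho_t)_{t>0}$ in $\mathcal P(\R)$ and a Borel function $v:\R\times(0,\infty)\to\R$ such that
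\begin{align}
\int_0^\infty\!\!\int_\R(\partial_t\psi+v\partial_x\psi)\,d\rho_t\,dt+\int_\R\psi(\cdot,0)\,d\rho_0&=0,\label{Mass}\\
\int_0^\infty\!\!\int_\R(v\partial_t\psi+v^2\partial_x\psi)\,d\rho_t\,dt+\int_\R\psi(\cdot,0)v_0\,d\rho_0&=0\label{Momentum}
\end{align}
for all $\psi\in C_c^\infty(\R\times[0,\infty))$.
\end{defn}

The existence theory begins with E, Rykov and Sinai \cite{ERS} and Brenier and Grenier \cite{BG}. Huang and Wang \cite{HW} proved existence and uniqueness of entropy solutions for bounded $v_0$, and Nguyen and Tudorascu \cite{NT} treated unbounded velocities. For $\rho_0$ with finite second moment and $v_0\in L^2(\rho_0)$, Natile and Savar\'e \cite{NS} obtained a solution as a limit of finite particle systems. They showed that it satisfies the entropy inequality, dissipates energy, and is the projection of free motion onto the cone of monotone maps. Cavalletti, Sedjro and Westdickenberg \cite{CSW} then verified directly that this projection is a weak solution.

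Hynd \cite{Hynd} treated arbitrary $\rho_0\in\mathcal P(\R)$ and continuous $v_0\in L^2(\rho_0)$. He used a compactness argument for measures on the path space $\Gamma:=C([0,\infty))$, which has the topology of local uniform convergence. We will reprove his two main results. The first is Proposition 1.3 of \cite{Hynd}. Here $e_t(\gamma):=\gamma(t)$, and $\#$ denotes push forward.

\begin{prop}\label{PathProp}
Let $\rho_0\in\mathcal P(\R)$, and let $v_0:\R\to\R$ be Borel with $\int_\R v_0^2\,d\rho_0<\infty$. Then some Borel probability measure $\eta$ on $\Gamma$ has the following properties.
\begin{enumerate}[(i)]
\item $e_{0\#}\eta=\rho_0$.
\item $|\gamma(t)-\xi(t)|/t\le|\gamma(s)-\xi(s)|/s$ whenever $0<s\le t$ and $\gamma,\xi\in\operatorname{supp}(\eta)$.
\item $\eta$ almost every path is Lipschitz, and in particular absolutely continuous.
\item There is a Borel $v:\R\times(0,\infty)\to\R$ such that $\eta$ almost every $\gamma$ satisfies $\dot\gamma(t)=v(\gamma(t),t)$ for almost every $t>0$.
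\item For almost every $t>0$ and all $h\in C_b(\R)$,
$$
\int_\Gamma\dot\gamma(t)h(\gamma(t))\,d\eta(\gamma)=\int_\Gamma v_0(\gamma(0))h(\gamma(t))\,d\eta(\gamma).
$$
\item For all $s\le t$ outside a null set of times,
$$
\int_\Gamma\dot\gamma(t)^2\,d\eta(\gamma)\le\int_\Gamma\dot\gamma(s)^2\,d\eta(\gamma)<\infty.
$$
\end{enumerate}
\end{prop}

The second is the existence theorem, Theorem 1.4 of \cite{Hynd}. The version below is slightly stronger, as $v_0$ need not be continuous and the two inequalities hold at all times.

\begin{thm}\label{MainThm}
Let $\rho_0\in\mathcal P(\R)$, and let $v_0:\R\to\R$ be Borel with $\int_\R v_0^2\,d\rho_0<\infty$. The SPS has a weak solution pair $\rho,v$ with initial data $\rho_0,v_0$ such that
\begin{equation}\label{Entropy}
(v(x,t)-v(y,t))(x-y)\le\frac1t(x-y)^2
\end{equation}
for every $t>0$ and all $x,y$ in a set of full $\rho_t$ measure. Moreover,
\begin{equation}\label{Energy}
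\int_\R\frac12v(x,t)^2\,d\rho_t(x)\le\int_\R\frac12v(x,s)^2\,d\rho_s(x)<\infty
\end{equation}
for all $0\le s\le t$, where $v(\cdot,0)$ is understood as $v_0$.
\end{thm}

The idea is as follows. Label the particles by $m\in(0,1)$ in increasing order, and let $G_0$ and $W_0$ be primitives in $m$ of their initial positions and velocities. The positions at time $t$ are the slopes of the convex envelope $G_t$ of $G_0+tW_0$. We {\it define} the velocity of a particle as the mean initial velocity of all particles at the same position, and let $W_t$ be the primitive of these velocities. Comparing $G_s$ with one of its chords gives
\begin{equation}\label{Key}
G_s\le G_t+(s-t)W_t\qquad(s,t\ge0).
\end{equation}
Thus $G_t$ is concave in $t$ with supergradient $W_t$, and so $G_t=G_0+\int_0^tW_r\,dr$. Differentiating in $m$ shows that the particles do move with the velocities assigned to them.

The simplest earlier proof we know is that of \cite{CSW}. It differentiates the projection as a curve in a Hilbert space, constrains the derivative by a theorem of Haraux on metric projections, and studies tangent cones to show that this derivative is a function of position. Inequality \eqref{Key} replaces all three steps. In addition, the existence theorem of \cite{CSW} assumes a finite second moment and does not include \eqref{Entropy} or \eqref{Energy}, which \cite{NS,Hynd} obtain by way of finite particle systems. Our proof uses only elementary properties of convex functions of one variable and the basic theorems of Lebesgue integration.

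Several ingredients are borrowed. The convex envelope formula is the variational principle of \cite{ERS}, and is equivalent to a projection formula of Shnirelman \cite{Shnirelman}; see also \cite{BG,NS}. The averaged equation of motion, and the way it yields a weak solution, are due to Dermoune \cite{Dermoune}. Moutsinga \cite{Moutsinga} solved that equation with convex hulls under a sign condition on the jumps of $v_0$. The center of mass formula \eqref{Center} appears in \cite{NS}, and we pass from \eqref{Entropy} to stickiness and then to \eqref{Energy} as in \cite{Hynd}. Integrating \eqref{Key} is an instance of the envelope theorem of optimization \cite{MS}. The resulting identity has an Eulerian counterpart for the potential of \cite{HW}, and a related comparison on clusters is used for uniqueness by Hynd and Kim \cite{HK}. What we contribute is the derivation of the equation of motion from \eqref{Key}.

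In section \ref{TrajSec}, we construct the trajectories and establish their properties. Proposition \ref{PathProp} and Theorem \ref{MainThm} are read off in sections \ref{PathSec} and \ref{SolnSec}, which are independent of each other.

\section{Clusters and their trajectories}\label{TrajSec}
Fix $\rho_0$ and $v_0$ as in Theorem \ref{MainThm}. We equip $(0,1)$ with Lebesgue measure, written $dm$ or $|\cdot|$. The quantile function $X_0(m):=\inf\{x:\rho_0((-\infty,x])>m\}$ is nondecreasing and right continuous, and $X_{0\#}dm=\rho_0$. Hence $V_0:=v_0\circ X_0\in L^2(0,1)$. Set
$$
G_0(m):=\int_{1/2}^mX_0,\qquad W_0(m):=\int_0^mV_0.
$$
Then $G_0$ is convex on $(0,1)$, though possibly unbounded, and $W_0$ is continuous on $[0,1]$.

For $t\ge0$, let $G_t$ be the greatest convex function on $(0,1)$ lying below $G_0+tW_0$. Let $X_t$ be its right derivative, which is nondecreasing and right continuous, and put
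$$
\rho_t:=X_{t\#}dm.
$$
These definitions are consistent at $t=0$. Since $W_0$ is bounded, $G_t$ is finite and $|G_t-G_s|\le|t-s|\max|W_0|$. So $G_t(m)$ is continuous in $(m,t)$, and $X_t(m)$ is Borel in $(m,t)$.

A {\it cluster} at time $t$ is a nonempty level set of $X_t$. It is an interval, possibly a single point, with endpoints in $[0,1]$. We need one standard fact about the gap
$$
R_t:=G_0+tW_0-G_t\ge0,
$$
which we extend to $[0,1]$ by $R_t(0)=R_t(1)=0$.

\begin{lem}\label{GapLem}
$R_t$ is continuous on $[0,1]$ and vanishes at the endpoints of each cluster at time $t$.
\end{lem}
\begin{proof}
Given $\epsilon>0$, the affine function $\ell(m)=W_0(0)-\epsilon-Lm$ lies below $W_0$ on $[0,1]$ if $L$ is large. Then $G_0+t\ell\le G_t$, so $\limsup_{m\to0}R_t(m)\le t\epsilon$. This gives continuity at $0$, and the argument at $1$ is symmetric.

If $R_t(m)>0$, the chord of $G_t$ over a small interval centered at $m$ lies below $G_0+tW_0$. Replacing $G_t$ by the chord on this interval preserves convexity, so $G_t$ equals the chord by maximality. Thus $X_t$ is constant near $m$, and $m$ is not an endpoint of a cluster.
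\end{proof}

Next we define the velocity. For $x\in\R$ and $t\ge0$, let
\begin{equation}\label{Velocity}
v(x,t):=\int_0^1V_0\big((1-\theta)a+\theta b\big)\,d\theta,\qquad a:=|\{X_t<x\}|,\quad b:=|\{X_t\le x\}|,
\end{equation}
with the convention $V_0(0)=V_0(1)=0$. By Fubini's theorem, $a$, $b$ and $v$ are Borel in $(x,t)$. When $x$ is a value of $X_t$, the numbers $a$ and $b$ are the endpoints of the cluster $\{X_t=x\}$. Therefore
$$
V_t(m):=v(X_t(m),t)
$$
is the mean of $V_0$ over the cluster containing $m$, and equals $V_0(m)$ if that cluster is a point. This too is consistent at $t=0$, since $V_0$ is constant on the level sets of $X_0$.

At most countably many clusters have positive length. Summing over them gives $\int_0^1V_t^2\le\int_0^1V_0^2$, by the Cauchy--Schwarz inequality, and also the {\it averaging property}
\begin{equation}\label{Averaging}
\int_0^1V_tZ\,dm=\int_0^1V_0Z\,dm
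\end{equation}
for every $Z\in L^2(0,1)$ which is constant on each cluster at time $t$.

We can now derive the equation of motion.

\begin{prop}\label{MotionProp}
For each $t\ge0$ and almost every $m\in(0,1)$,
$$
X_t(m)=X_0(m)+\int_0^tV_r(m)\,dr.
$$
\end{prop}
\begin{proof}
Put $W_t(m):=\int_0^mV_t$. For $s,t\ge0$, consider
$$
D:=G_s-G_t-(s-t)W_t=R_t-R_s+(s-t)(W_0-W_t).
$$
The second expression extends $D$ continuously to $[0,1]$. Let $\{X_t=x\}$ be a cluster with endpoints $a\le b$. Taking the indicators of $\{X_t<x\}$ and $\{X_t\le x\}$ in \eqref{Averaging} shows that $W_t=W_0$ at $a$ and $b$. By Lemma \ref{GapLem}, $D=-R_s\le0$ at these two points. Between them $G_t$ and $W_t$ are affine, so $D$ is convex there. Hence $D\le0$ on $[a,b]$. As the clusters cover $(0,1)$, this proves \eqref{Key}.

Using \eqref{Key} twice, we have
$$
(t-s)W_t\le G_t-G_s\le(t-s)W_s\qquad(0\le s\le t).
$$
So $r\mapsto W_r(m)$ is nonincreasing, and $G_t(m)-G_0(m)$ lies between its lower and upper Riemann sums for every partition of $[0,t]$. Consequently,
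$$
G_t(m)-G_0(m)=\int_0^tW_r(m)\,dr=\int_0^m\left(\int_0^tV_r(n)\,dr\right)dn.
$$
Now differentiate in $m$.
\end{proof}

Almost every $m$ is a point of differentiability of $W_0$. For such $m$, the slopes of the chords of $W_0$ over intervals containing $m$ are bounded, so $r\mapsto V_r(m)$ is bounded. The {\it trajectory}
$$
\gamma_m(t):=X_0(m)+\int_0^tV_r(m)\,dr
$$
is then Lipschitz. For the remaining $m$, set $\gamma_m\equiv X_0(m)$. Proposition \ref{MotionProp} and Fubini's theorem give
\begin{align}
\gamma_m(t)&=X_t(m)&&\text{for each $t\ge0$ and almost every $m$},\label{Position}\\
\dot\gamma_m(t)&=V_t(m)=v(\gamma_m(t),t)&&\text{for almost every $(m,t)$}.\label{ODE}
\end{align}

The entropy inequality comes from the fact that the initial centers of mass of the clusters are in the same order as the clusters themselves.

\begin{prop}\label{EntropyProp}
For each $t>0$, inequality \eqref{Entropy} holds for all $x,y$ in a Borel set of full $\rho_t$ measure.
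\end{prop}
\begin{proof}
Set $X_0(0)=-\infty$ and $X_0(1)=+\infty$. With $a,b$ as in \eqref{Velocity}, we claim that
\begin{equation}\label{Center}
x-tv(x,t)=c(x):=\int_0^1X_0\big((1-\theta)a+\theta b\big)\,d\theta
\end{equation}
for $\rho_t$ almost every $x$. Note that $R_t$ is locally absolutely continuous on $(0,1)$, with $R_t'=X_0+tV_0-X_t$ almost everywhere. If $a<b$, Lemma \ref{GapLem} gives
$$
\int_a^b(X_0+tV_0-x)\,dm=R_t(b)-R_t(a)=0,
$$
which is \eqref{Center}. (When $a=0$ or $b=1$, the integral converges at that end because $R_t$ is continuous, and it does so absolutely because $X_0$ is monotone. In particular, $c:\R\to[-\infty,\infty]$ is well defined.) If instead $\{m\}$ is a cluster, then $R_t$ attains its minimum value $0$ at $m$. For almost every such $m$ we get $0=R_t'(m)=X_0(m)+tV_0(m)-X_t(m)$, which is \eqref{Center} at $x=X_t(m)$. This proves the claim.

Since $X_0$ is nondecreasing and $a,b$ are nondecreasing in $x$, so is $c$. On the Borel set where \eqref{Center} holds, $(c(x)-c(y))(x-y)\ge0$ is exactly \eqref{Entropy}.
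\end{proof}

It follows that clusters never split, and hence that the kinetic energy cannot increase.

\begin{cor}\label{StickyCor}
For $0<s\le t$ and all $m,n\in(0,1)$,
$$
\frac1t|X_t(m)-X_t(n)|\le\frac1s|X_s(m)-X_s(n)|.
$$
\end{cor}
\begin{proof}
By \eqref{Position}, \eqref{ODE}, Proposition \ref{EntropyProp} and Fubini's theorem, for almost every $(m,n)$ the function $z=\gamma_m-\gamma_n$ satisfies $z(r)\dot z(r)\le z(r)^2/r$ for almost every $r>0$. Thus $z(r)^2/r^2$ is nonincreasing. For fixed $s$ and $t$, \eqref{Position} now gives the assertion for almost every $(m,n)$. It extends to all pairs because $X_s$ and $X_t$ are right continuous.
\end{proof}

\begin{cor}\label{EnergyCor}
For $0\le s\le t$,
$$
\int_0^1V_s^2\,dm-\int_0^1V_t^2\,dm=\int_0^1(V_s-V_t)^2\,dm\ge0.
$$
\end{cor}
\begin{proof}
If $s>0$, Corollary \ref{StickyCor} shows that $V_t$ is constant on each cluster at time $s$. We may then apply \eqref{Averaging} with $Z=V_t$ at both times to find
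$$
\int_0^1V_sV_t\,dm=\int_0^1V_0V_t\,dm=\int_0^1V_t^2\,dm.
$$
This also holds for $s=0$, when the first equality is trivial. It remains to expand the square.
\end{proof}

\section{Proof of Proposition \ref{PathProp}}\label{PathSec}
The Borel sets of $\Gamma$ are generated by the maps $e_t$, so $m\mapsto\gamma_m$ is Borel. We take $\eta$ to be the push forward of $dm$ under this map.

\begin{proof}[Proof of Proposition \ref{PathProp}]
Parts $(i)$ and $(iii)$ hold by the definition of $\gamma_m$, and $(iv)$ follows from \eqref{ODE}.

For $(ii)$, fix $0<s\le t$. By Corollary \ref{StickyCor} and \eqref{Position}, the pairs $(\gamma,\xi)$ violating the inequality form an $\eta\otimes\eta$ null set. This set is open, so it does not meet $\operatorname{supp}(\eta)\times\operatorname{supp}(\eta)$.

Finally, for each $t$ outside a null set, we have $(\gamma_m(t),\dot\gamma_m(t))=(X_t(m),V_t(m))$ for almost every $m$. At such times, $(v)$ is \eqref{Averaging} with $Z=h\circ X_t$, and $(vi)$ follows from Corollary \ref{EnergyCor}.
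\end{proof}

\section{A weak solution of the SPS}\label{SolnSec}
It remains to check that the pair $\rho,v$ of section \ref{TrajSec} solves \eqref{SPS}.

\begin{proof}[Proof of Theorem \ref{MainThm}]
1. For $h\in C_b(\R)$, \eqref{Position} gives $\int_\R h\,d\rho_t=\int_0^1h(\gamma_m(t))\,dm$. By dominated convergence, $t\mapsto\rho_t$ is narrowly continuous on $[0,\infty)$.

2. Given $\psi\in C_c^\infty(\R\times[0,\infty))$, set
$$
Z_t(m):=(\partial_t\psi+v\partial_x\psi)(X_t(m),t).
$$
This function is constant on each cluster at time $t$. It vanishes for large $t$ and satisfies $|Z_t|\le C(1+|V_t|)$, so it is bounded in $L^2(0,1)$ and Fubini's theorem applies below. By \eqref{Position} and \eqref{ODE},
\begin{equation}\label{Chain}
\int_0^\infty Z_t(m)\,dt=\int_0^\infty\frac{d}{dt}\psi(\gamma_m(t),t)\,dt=-\psi(X_0(m),0)
\end{equation}
for almost every $m$. Integrating in $m$ gives \eqref{Mass}. Using \eqref{Averaging} and then \eqref{Chain}, we also find
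\begin{align*}
\int_0^\infty\!\!\int_\R(v\partial_t\psi+v^2\partial_x\psi)\,d\rho_t\,dt
&=\int_0^\infty\!\!\int_0^1V_tZ_t\,dm\,dt\\
&=\int_0^\infty\!\!\int_0^1V_0Z_t\,dm\,dt=-\int_\R\psi(\cdot,0)v_0\,d\rho_0,
\end{align*}
which is \eqref{Momentum}.

3. Inequality \eqref{Entropy} is Proposition \ref{EntropyProp}. Since $\int_\R v(\cdot,t)^2\,d\rho_t=\int_0^1V_t^2\,dm$ and $\int_0^1V_0^2\,dm=\int_\R v_0^2\,d\rho_0<\infty$, Corollary \ref{EnergyCor} gives \eqref{Energy}.
\end{proof}

\end{document}
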